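\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}

\title[Lebesgue Decomposition and Unique Preduals]{An Elementary Proof of the Lebesgue Decomposition and of Uniqueness of Preduals for Commutants Modulo Normed Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Voiculescu's results on the commutant modulo a normed ideal of a hermitian $n$-tuple which has a quasicentral approximate unit relative to the ideal: functionals have a Lebesgue decomposition and, if the ideal is reflexive, the predual is strongly unique for every equivalent dual norm. The decomposition comes from one inequality. Uniqueness of the predual comes from comparing the suprema of two lower semicontinuous functions, in place of the theorems of Pfitzner and Godefroy--Talagrand.
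\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $T_1,\dots,T_n$ be bounded hermitian operators on a complex Hilbert space $\cH$, separable and of infinite dimension, and write $\tau=(T_1,\dots,T_n)$. Given a normed ideal $\cJ$, the bounded operators whose commutators with all the $T_j$ lie in $\cJ$ form a Banach algebra $\cE(\tau;\cJ)$, the commutant of $\tau$ modulo $\cJ$. These algebras grew out of Voiculescu's work on normed ideal perturbations, which is surveyed in \cite{V3}.

Suppose that the finite rank operators are dense in $\cJ$ and that $\tau$ has a quasicentral approximate unit relative to $\cJ$. Voiculescu showed in \cite{V2} that every continuous functional on $\cE(\tau;\cJ)$ is in exactly one way the sum of an ultraweak and a singular functional, and that for a suitable norm the norms of the two parts add. For reflexive $\cJ$ he deduced that the ultraweak functionals are the strongly unique predual, and that they remain so after any equivalent renorming of this predual. We prove both statements under the same hypotheses (Propositions~3.1 and~4.2).

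In \cite{V2} the decomposition is obtained from the corresponding theorem for $\cB(\cH)$, and uniqueness of the predual takes three more results. The duality theorems of \cite{V1} identify the predual, which is then seen to be separable and $L$-embedded. Such spaces have property $(X)$ by a theorem of Pfitzner \cite{P}, whose proof is an inductive construction with the principle of local reflexivity. Finally, property $(X)$ gives uniqueness by a theorem of Godefroy and Talagrand \cite{GT}.

Other general theorems could be substituted here. By \cite{V1} the predual is itself a separable dual space, so it has the Radon--Nikod\'ym property, and spaces with this property are strongly unique preduals (see \cite{G2}). One could also observe that the compact ideal of $\cE(\tau;\cJ)$ is $M$-embedded and quote \cite[Prop.~III.2.10 and p.~148]{HWW}. These routes move the work into the theory of dentability or of $M$-embedded spaces. The direct proofs of Davidson--Wright \cite{DW} and Godefroy \cite{G3}, for spaces containing many compact operators, concern the operator norm.

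The proof below uses only the trace duality of normed ideals and the theorems of Hahn--Banach and Goldstine. Its point is that the norm of the ultraweak part of a functional can be computed on finite rank operators and is therefore weak$^*$ lower semicontinuous. So is the norm of the functional itself, and the two agree on a weak$^*$ dense part of the dual ball. Hence they have the same supremum on every open subset of the ball, and this leaves no room for a second predual. No series or basic sequences are constructed, and neither Baire category nor a special renorming theorem is needed.

Several ingredients are borrowed. The max-norm, the embedding in a product of ideals and the use of quasicentral approximate units are from \cite{V1}, \cite{V2}. The way two operators are joined in Lemma~3.1 is familiar from work on $M$-ideals of compact operators; compare the proof of Theorem~4.2 in \cite{DW}. Studying preduals through the weak$^*$ density of their unit balls is Godefroy's method (\cite{G1}, \cite{G2}). Lemma~4.1 is akin to the known fact that the weak and weak$^*$ topologies agree on the dual sphere of an $M$-embedded space (\cite[Ch.~III]{HWW}). What we contribute is the short argument, chiefly Lemma~4.1 and its use for arbitrary equivalent norms.

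Section~\ref{sec2} fixes the notation and lists the standard facts we use. The Lebesgue decomposition is the subject of Section~\ref{sec3}, and the existence and uniqueness of the predual that of Section~\ref{sec4}.

\section{Preliminaries}
\label{sec2}

\subsection{Normed ideals}
\label{subsec2.1}

We write $\cB$, $\cK$, $\cC_1$, $\cR$ for the bounded, compact, trace-class and finite rank operators on $\cH$. Throughout, $\Phi$ is a norming function and $\cJ=\cG_\Phi^{(0)}$ is the closure of $\cR$ in the symmetrically normed ideal $(\cG_\Phi,|\cdot|_\Phi)$. Thus $|AXB|_\Phi\le\|A\|\,|X|_\Phi\|B\|$ for $A,B\in\cB$ and $X\in\cJ$. The pairing $\Tr(XY)$ gives isometric identifications
\[
\cK^*=\cC_1,\qquad \cC_1^*=\cB,\qquad \cJ^*=\cJ^d,
\]
where $\cJ^d$ is the ideal $\cG_{\Phi^*}$ of the conjugate norming function, or $\cB$ in case $\cJ=\cC_1$ (\cite[Ch.~III, \S 12]{GK}). We denote its norm by $|\cdot|_{\Phi^*}$.

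In Section~\ref{sec4} we shall require $\cJ$ to be reflexive. In \cite{V2} this is expressed by asking that $\Phi$ and $\Phi^*$ be mononorming, that is, that $\cR$ be dense in $\cG_\Phi$ and in $\cG_{\Phi^*}$, the ideals $\cC_1$ and $\cK$ being excluded.

\subsection{The condition $k_\Phi(\tau)=0$}
\label{subsec2.2}

Put $|[\tau,S]|_\Phi=\max_j|[T_j,S]|_\Phi$. {\em We assume from now on that $k_\Phi(\tau)=0$.} This means that there are $A_k\in\cR$ with
\[
0\le A_k\le I,\qquad A_k\uparrow I,\qquad |[\tau,A_k]|_\Phi\to0.
\]
Fix such a sequence and let $C_k=I-A_k$. Then
\begin{equation}
\label{eq:tail}
|C_kX|_\Phi\to0\quad\text{and}\quad|XC_k|_\Phi\to0\qquad(X\in\cJ).
\end{equation}
Indeed, this is clear when $X$ has rank one, and it extends by linearity and density because $\|C_k\|\le1$. The same holds in any normed ideal in which $\cR$ is dense.

\subsection{The algebra $\cE(\tau;\cJ)$}
\label{subsec2.3}

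Let
\[
\cE=\cE(\tau;\cJ)=\{S\in\cB\mid[T_j,S]\in\cJ,\ 1\le j\le n\}.
\]
It contains $\cR$ and is a Banach space for the equivalent norms
\[
\tn{S}=\|S\|+|[\tau,S]|_\Phi,\qquad \tn{S}_M=\max(\|S\|,|[\tau,S]|_\Phi).
\]
The norm on $\cE^*$ dual to $\tn{\cdot}_M$ is written $\|\cdot\|_M$. The map
\[
\iota(S)=(S,[T_1,S],\dots,[T_n,S])
\]
is an isometry of $(\cE,\tn{\cdot}_M)$ into $\cB\times\cJ^n$ with the maximum norm.

\subsection{Dualities}
\label{subsec2.4}

By a {\em predual} of a Banach space $\cX$ we mean a closed subspace $\cP\subset\cX^*$ for which the evaluation map $\cX\to\cP^*$ is a surjective isometry. By Goldstine's theorem, the unit ball of $\cP$ is then $\sigma(\cX^*,\cX)$-dense in the unit ball of $\cX^*$. The predual is {\em strongly unique} if there is no other such subspace.

If $\cW$ is any Banach space and $\theta:\cX\to\cW^*$ is a surjective linear isometry, then $\theta^*(\cW)$ is a predual of $\cX$. So strong uniqueness of $\cP$ implies that $\cW$ is isometric to $\cP$ and that $\theta$ is weak$^*$ continuous.

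\section{The Lebesgue decomposition}
\label{sec3}

\subsection{Ultraweak and singular functionals}
\label{subsec3.1}

As in \cite{V2}, a functional $\omega$ on $\cE$ is {\em ultraweak} if
\begin{equation}
\label{eq:uw}
\omega(S)=\Tr(SX)+\sum_{1\le j\le n}\Tr([T_j,S]Y_j)
\end{equation}
for some $X\in\cC_1$ and $Y_1,\dots,Y_n\in\cJ^d$. These functionals form a subspace $\cE_*$ of $\cE^*$. A functional on $\cE$ is {\em singular} if it is the restriction of a bounded functional on $\cB$ which vanishes on $\cK$.

\bigskip
\noindent
{\bf 3.1. Lemma.} {\em
Let $\omega\in\cE_*$ and let $\sigma\in\cE^*$ vanish on $\cR$. Then for all $S,S'\in\cE$
\begin{equation}
\label{eq:main}
|\omega(S)+\sigma(S')|\le\|\omega+\sigma\|_M\max(\tn{S}_M,\|S'\|).
\end{equation}
Moreover, $\|\omega\|_M$ equals the norm of the restriction of $\omega$ to $(\cR,\tn{\cdot}_M)$.
}

\bigskip
\noindent
{\bf {\em Proof.}} Put
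\[
G_k=A_kSA_k+C_kS'C_k=
\begin{pmatrix}A_k&C_k\end{pmatrix}
\begin{pmatrix}S&0\\0&S'\end{pmatrix}
\begin{pmatrix}A_k\\C_k\end{pmatrix}.
\]
Since $A_k^2+C_k^2\le I$, we have $\|G_k\|\le\max(\|S\|,\|S'\|)$. By the Leibniz rule,
\[
\bigl|[T_j,G_k]-A_k[T_j,S]A_k-C_k[T_j,S']C_k\bigr|_\Phi\le2(\|S\|+\|S'\|)\,|[\tau,A_k]|_\Phi,
\]
so \eqref{eq:tail} shows that $[T_j,G_k]\to[T_j,S]$ in $\cJ$. Consequently
\[
\limsup_{k\to\infty}\tn{G_k}_M\le\max(\tn{S}_M,\|S'\|).
\]
The bounded sequence $G_k$ also converges strongly to $S$, so each term in \eqref{eq:uw} passes to the limit and $\omega(G_k)\to\omega(S)$. On the other hand $G_k-S'\in\cR$, so $\sigma(G_k)=\sigma(S')$. Applying $\omega+\sigma$ to $G_k$ and letting $k\to\infty$ gives \eqref{eq:main}. For the last assertion take $S'=0$: then $G_k\in\cR$, $\limsup_k\tn{G_k}_M\le\tn{S}_M$ and $\omega(G_k)\to\omega(S)$.\qed

\subsection{The decomposition}
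\label{subsec3.2}

All parts of the decomposition theorem can now be read off from the lemma.

\bigskip
\noindent
{\bf 3.1. Proposition.} {\em
Let $\cJ=\cG_\Phi^{(0)}$ and $k_\Phi(\tau)=0$. Every $\varphi\in\cE^*$ can be written in exactly one way as $\varphi=\varphi_a+\varphi_s$ with $\varphi_a$ ultraweak and $\varphi_s$ singular. The parts satisfy
\begin{align}
\|\varphi\|_M&=\|\varphi_a\|_M+\|\varphi_s\|_M,\label{eq:add}\\
\|\varphi_a\|_M&=\sup\{|\varphi(F)|\mid F\in\cR,\ \tn{F}_M\le1\}.\label{eq:sup}
\end{align}
}

\noindent
{\bf {\em Proof.}} The isometry $\iota$ takes $\cR$ into $\cK\times\cJ^n$, whose dual is $\cC_1\times(\cJ^d)^n$. By Hahn--Banach there is therefore an ultraweak functional $\varphi_a$ which agrees with $\varphi$ on $\cR$. Let $\varphi_s=\varphi-\varphi_a$. Taking $S=0$ in \eqref{eq:main} gives $|\varphi_s(S')|\le\|\varphi\|_M\|S'\|$, so $\varphi_s$ has a bounded extension to $\cB$. The extension vanishes on $\cR$, hence on $\cK$, and $\varphi_s$ is singular.

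For any ultraweak $\omega$ and singular $\sigma$, let $S$ and $S'$ in \eqref{eq:main} run independently over the unit ball of $\tn{\cdot}_M$. We get
\[
\|\omega\|_M+\|\sigma\|_M\le\|\omega+\sigma\|_M.
\]
With the triangle inequality this gives \eqref{eq:add}. It also shows that $\omega+\sigma=0$ forces $\omega=\sigma=0$, which is the uniqueness. Finally, \eqref{eq:sup} is the last assertion of Lemma~3.1, since $\varphi_a=\varphi$ on $\cR$.\qed

\bigskip
\noindent
{\bf 3.1. Remark.} We shall not need the formula $\varphi_a(S)=\lim_k\varphi(A_kS)$, but it follows by the same computation as in \cite{V2}. If $\varphi_a$ is given by \eqref{eq:uw}, then $\varphi_a(S)-\varphi(A_kS)=\varphi_a(C_kS)$ equals
\[
\Tr(SXC_k)+\sum_{j}\Tr(C_k[T_j,S]Y_j)-\sum_{j}\Tr([T_j,A_k]SY_j).
\]
The first and last terms tend to $0$ uniformly for $\tn{S}_M\le1$. The middle term tends to $0$ by \eqref{eq:tail}. It does so uniformly when $\cR$ is dense in $\cJ^d$, because then $|Y_jC_k|_{\Phi^*}\to0$.

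\section{Unique preduals}
\label{sec4}

\subsection{The predual}
\label{subsec4.1}

{\em In this section $\cJ$ is reflexive and, as before, $k_\Phi(\tau)=0$.} We first check that $\cE_*$ is a predual, a fact due to Voiculescu \cite{V1}.

\bigskip
\noindent
{\bf 4.1. Proposition.} {\em
The space $\cE_*$ is a predual of $(\cE,\tn{\cdot})$ and of $(\cE,\tn{\cdot}_M)$.
}

\bigskip
\noindent
{\bf {\em Proof.}} By reflexivity, $\cB\times\cJ^n$ is the dual of $\cZ=\cC_1\times(\cJ^d)^n$. Give $\cZ$ the norm
\[
\max\Bigl(|X|_1,\sum_j|Y_j|_{\Phi^*}\Bigr)\qquad\text{or}\qquad|X|_1+\sum_j|Y_j|_{\Phi^*}.
\]
Then $\iota:\cE\to\cZ^*$ is isometric for $\tn{\cdot}$ or $\tn{\cdot}_M$, respectively. Its range consists of those $(S,K_1,\dots,K_n)$ which satisfy
\[
\Tr(K_jF)=\Tr(S[F,T_j])\qquad(F\in\cR,\ 1\le j\le n),
\]
so it is weak$^*$ closed. It is therefore isometrically the dual of $\cZ/\cN$, where $\cN$ is its annihilator in $\cZ$. The canonical image of $\cZ/\cN$ in $\cE^*$ is the set of functionals \eqref{eq:uw}.\qed

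\subsection{Two lower semicontinuous functions}
\label{subsec4.2}

Give $\cE_*$ an arbitrary equivalent norm and let $\nu$ be the dual norm on $\cE$, so that $\cE_*$ is a predual of $(\cE,\nu)$. By Proposition~4.1, both $\tn{\cdot}$ and $\tn{\cdot}_M$ arise in this way. Let
\[
\Omega=\{\varphi\in\cE^*\mid|\varphi(S)|\le\nu(S)\text{ for all }S\in\cE\},
\]
with the topology $\sigma(\cE^*,\cE)$. Although $\nu$ determines the ball $\Omega$, we go on measuring functionals with $\|\cdot\|_M$.

\bigskip
\noindent
{\bf 4.1. Lemma.} {\em
If $\cP$ is a predual of $(\cE,\nu)$ and $U$ is a non-empty relatively open subset of $\Omega$, then
\[
\inf_{\varphi\in U\cap\cP}\|\varphi_s\|_M=0.
\]
}

\noindent
{\bf {\em Proof.}} The functions $\varphi\mapsto\|\varphi\|_M$ and $\varphi\mapsto\|\varphi_a\|_M$ are bounded on $\Omega$. Both are suprema of continuous functions, the second by \eqref{eq:sup}, so both are lower semicontinuous. The supremum of a lower semicontinuous function does not change on passing to a dense subset, and by Goldstine's theorem $U\cap\cP$ and $U\cap\cE_*$ are dense in $U$. Since $\varphi=\varphi_a$ for $\varphi\in\cE_*$, we get
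\[
\sup_{U\cap\cP}\|\varphi\|_M=\sup_{U\cap\cE_*}\|\varphi\|_M=\sup_{U\cap\cE_*}\|\varphi_a\|_M=\sup_{U\cap\cP}\|\varphi_a\|_M.
\]
By \eqref{eq:add}, the first of these finite numbers is at least the last one plus $\inf_{U\cap\cP}\|\varphi_s\|_M$.\qed

\subsection{Uniqueness}
\label{subsec4.3}

It remains to apply the Hahn--Banach theorem.

\bigskip
\noindent
{\bf 4.2. Proposition.} {\em
Let $\cJ$ be reflexive and $k_\Phi(\tau)=0$. If $\nu$ is the norm on $\cE(\tau;\cJ)$ dual to any equivalent norm on $\cE_*$, then $\cE_*$ is the strongly unique predual of $(\cE(\tau;\cJ),\nu)$. In particular it is the strongly unique, and so the isometrically unique, predual for each of the norms $\tn{\cdot}$ and $\tn{\cdot}_M$.
}

\bigskip
\noindent
{\bf {\em Proof.}} Let $\cP$ be a predual of $(\cE,\nu)$ and let $u\in\cE^{**}$ vanish on $\cP$. The restriction of $u$ to $\cE_*$ is evaluation at some $S\in\cE$. For $\varphi\in\cP$ we have $0=u(\varphi)=\varphi_a(S)+u(\varphi_s)$, and hence
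\[
|\varphi(S)|=|\varphi_s(S)-u(\varphi_s)|\le c\,\|\varphi_s\|_M
\]
with $c>0$ independent of $\varphi$. If $S\ne0$, then
\[
U=\{\varphi\in\Omega\mid|\varphi(S)|>\nu(S)/2\}
\]
is open in $\Omega$ and non-empty, and $\|\varphi_s\|_M\ge\nu(S)/(2c)$ on $U\cap\cP$. This contradicts Lemma~4.1. So $S=0$, that is, $u$ vanishes on $\cE_*$. Since $\cP$ is closed, Hahn--Banach gives $\cE_*\subset\cP$.

A continuous functional on $\cP$ is evaluation at an element of $\cE$, and if it vanishes on $\cE_*$ that element is $0$. Since $\cE_*$ is closed, it follows that $\cE_*=\cP$.\qed

\bigskip
\noindent
{\bf 4.1. Remark.} By Lemma~3.1, the functional \eqref{eq:uw} is zero as soon as it vanishes on $\cR$, which happens exactly when $X=\sum_j[T_j,Y_j]$. So $\cZ/\cN$ is the same quotient as in \cite{V2}. It is separable because $\cZ$ is, and \eqref{eq:add} says that it is $L$-embedded for $\|\cdot\|_M$. These are the two properties from which \cite{V2} proceeds. The shorter argument is possible because we also keep \eqref{eq:sup}; it does not reprove Pfitzner's theorem for general separable $L$-embedded spaces.

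\end{document}
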